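\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Analytic invariants of the $1:-1$ resonance]{A short construction of the analytic invariants of the $1:-1$ resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaiv\~ao attached two constants to a non-degenerate, non-semisimple $1:-1$ resonance of an analytic Hamiltonian in $\C^4$, and showed that local analytic symplectic maps preserve them. They come from an asymptotic formula for the exponentially small difference of two invariant manifolds. We give a short proof of this formula, with a slightly smaller remainder, and of the invariance. We also recover the vanishing of both constants for integrable systems and the generic non-vanishing of the first.
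\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an analytic germ $H:(\C^4,0)\to(\C,0)$ with a critical point at the origin. We write points as $x=(q,p)\in\C^2\times\C^2$ and put
\[
J=\begin{pmatrix}0&\Id\\-\Id&0\end{pmatrix},\qquad \Omega(x,y)=x^TJy,\qquad X_H=J\nabla H .
\]
The origin is a non-semisimple $1:-1$ resonance when $DX_H(0)$ has a Jordan block of size two for each of two eigenvalues $\pm i\alpha$, $\alpha>0$.

Such an equilibrium occurs at the moment of a Hamiltonian-Hopf bifurcation \cite{vdM}. In one of the two generic scenarios the bifurcation creates small stable and unstable manifolds that agree to all orders in the parameter. Gaiv\~ao and Gelfreich \cite{GG} conjectured a formula for their splitting, whose leading coefficient depends only on the resonant Hamiltonian. Baldom\'a, Mart\'in and Scarcella \cite{BMS} have since proved a splitting formula for generic unfoldings, using an inner equation of Hamilton--Jacobi type.

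The resonant Hamiltonian itself is the subject of Gaiv\~ao's paper \cite{Ga}. He constructs complex stable and unstable manifolds $\Gamma^\pm$ with a common asymptotic series, finds the leading term of $\Gamma^+-\Gamma^-$, and extracts from it two analytic invariants $\mathcal K$ and $\mathcal J$. His proof follows the method of Lazutkin and Gelfreich \cite{Ge}. It builds three right inverses of the linearized operator, two of them by a partition of unity based on Cauchy integrals. It then needs three contraction arguments and a further induction on the iterates of the last one.

We prove the same theorem in three steps.
\begin{enumerate}
\item One generating function straightens the flow of the normal form. The resulting chart gives the formal separatrix, and its Jacobian matrix is a symplectic formal solution of the variational equation. No recursion on coefficients is required.
\item Ritt's theorem realizes these series with errors that are small to all orders. A single contraction lemma removes the errors.
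\item In the frame given by the variational equation, $\Gamma^+-\Gamma^-$ satisfies a quadratic equation. Integrating its Fourier coefficients shows that its size $M(n)$ beyond distance $n$ from the real axis obeys
\[
M(n+1)\le(e^{-1}+Cn^{-2})\,M(n).
\]
This gives the exponential decay, and a second use of the same integrals gives the asymptotic formula.
\end{enumerate}
The main saving is in the third step. Since the difference is already known to exist and to be small, we only estimate it. No operator is inverted and no fixed point is sought where the two domains overlap.

The tools have a long history. The first step is Jacobi's method, and the second follows the classical existence proof for ordinary differential equations in \cite[\S14]{Wa}. Fourier series are a standard way to treat inner equations \cite{Ba,BCS}, and $\ell^1$ Fourier norms are used for this purpose in \cite{GGSZ}. In \cite{Ba,BCS} the difference is found by first constructing auxiliary solutions of the linear equation that it satisfies. Integrating some modes forward and the others backward, and then passing to a monotone majorant, is familiar from the theory of dichotomies \cite{Co}. The definition of the invariants, their derivation from the asymptotic formula, and the example in Section~\ref{s:fam} are due to Gaiv\~ao. We include these arguments in full, and assume no result of \cite{Ga}.

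Section~\ref{s:pre} fixes the notation and quotes two classical theorems. Section~\ref{s:main} states the results and derives the invariants. Section~\ref{s:formal} deals with formal series, and Section~\ref{s:D} contains the two analytic lemmas. Sections~\ref{s:exist} and~\ref{s:diff} complete the proofs.

\section{Preliminaries}\label{s:pre}

Let
\[
I_1=q_2p_1-q_1p_2,\qquad I_2=\tfrac12(q_1^2+q_2^2),\qquad I_3=\tfrac12(p_1^2+p_2^2).
\]
The flow of $-X_{I_1}$ is the group $\Rot_\varphi$ that rotates both $q$ and $p$ by the angle $\varphi$. A linear symplectic map and a constant change of the time scale bring $H$ to the form
\begin{equation}\label{e:H}
H=-I_1+I_2+O(|x|^3),
\end{equation}
see \cite{BC}. We assume \eqref{e:H} from now on.

\begin{theorem}[Sokol'ski\u{\i} \cite{So}; see also \cite{vdM}]\label{t:nf}
There is a formal symplectic map $\Phi$, tangent to the identity, for which
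\[
H\circ\Phi=-I_1+I_2+G(I_1,I_3),\qquad G=\sum_{l+k\ge2}\gamma_{l,k}I_1^lI_3^k .
\]
\end{theorem}

The normalization solves a fixed real linear system in each degree. We may therefore take the coefficients of $\Phi$ and $G$ to be real polynomials in the Taylor coefficients of $H$. As in \cite{Ga}, the standing hypothesis is
\[
\eta:=\gamma_{0,2}\ne0 .
\]
Fix $\kappa$ with $\kappa^2=-2/\eta$, and write $\n(\varphi)=(\cos\varphi,\sin\varphi)$.

The invariant manifolds will be parameterized by solutions of
\begin{equation}\label{e:pde}
\D\Gamma=X_H(\Gamma),\qquad \D=\partial_\varphi+\partial_\tau .
\end{equation}
For $h>0$, $0<\theta<\pi/4$ and $r>0$ set
\[
\T_h=\{\varphi\in\C/2\pi\mathbb Z:|\im\varphi|<h\},\qquad
D_r^-=\{\tau:|\arg(\tau+r)|>\theta\},\qquad D_r^+=-D_r^- .
\]
The numbers $h$ and $\theta$ are arbitrary, and $r$ is taken large enough in terms of the other data. We shall use that
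\begin{equation}\label{e:geom}
|\tau|\ge r\sin\theta\ \text{ on }D_r^\pm,\qquad
D_r^+\cap D_r^-=\{|\im\tau|>(r+|\re\tau|)\tan\theta\}.
\end{equation}

All $O$-estimates are uniform on the domain in question. Let $\Tr$ be the ring of trigonometric polynomials in $\varphi$, and $\Tr((\tau^{-1}))$ the ring of formal Laurent series in $\tau^{-1}$ over it. We write $f\sim\hat f$ if, for every $N$, the function $f$ differs from a long enough partial sum of $\hat f$ by $O(\tau^{-N})$. We call $f$ \emph{flat} if $f\sim0$. Expansions are compatible with sums, products and composition with analytic germs. By Cauchy's estimates they can be differentiated on smaller domains.

\begin{theorem}[Ritt; see {\cite[Chapter 4]{Bal}}]\label{t:ritt}
Let $f_0,f_1,\dots$ belong to a complex Banach space and let $\beta>0$. There is an analytic function $f$ on $\{|\tau|>1,\ |\arg\tau|>\beta\}$, with values in that space, such that $\|f(\tau)-\sum_{n<N}f_n\tau^{-n}\|=O(\tau^{-N})$ for every $N$.
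\end{theorem}

\section{Main results}\label{s:main}

\subsection{Parameterizations}

A \emph{formal separatrix} is a non-zero solution $\hat\Gamma\in\tau^{-1}\Tr^4[[\tau^{-1}]]$ of \eqref{e:pde}. A \emph{normalized fundamental solution} along a solution $\Gamma$ of \eqref{e:pde} is a $4\times4$ matrix $U$ with
\begin{equation}\label{e:U}
\D U=DX_H(\Gamma)U,\qquad U^TJU=J,\qquad Ue_3=\partial_\varphi\Gamma,\quad Ue_4=\partial_\tau\Gamma .
\end{equation}
Here $e_1,\dots,e_4$ is the standard basis. In the formal case the entries of $U$ are taken in $\Tr((\tau^{-1}))$. These definitions make sense in any symplectic coordinates centered at the origin.

\begin{theorem}[Formal solutions]\label{t:formal}
There is a formal separatrix
\[
\hat\Gamma=\bigl(O(\tau^{-2}),\ \kappa\tau^{-1}\n(\varphi)+O(\tau^{-2})\bigr)
\]
with a formal normalized fundamental solution $\hat U$, whose four columns have the form $(O(\tau^{m-1}),O(\tau^m))$ with $m=2,3,-1,-2$. Every other such pair is
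\begin{equation}\label{e:freedom}
\hat\Gamma(\varphi+\varphi_0,\tau+\tau_0),\qquad \hat U(\varphi+\varphi_0,\tau+\tau_0)E_C,\qquad
E_C=\begin{pmatrix}\Id&0\\C&\Id\end{pmatrix},
\end{equation}
for some $\varphi_0,\tau_0\in\C$ and some symmetric $C\in\C^{2\times2}$.
\end{theorem}

The proof is in Section~\ref{s:formal}. In the next two theorems $(\hat\Gamma,\hat U)$ is any of these pairs.

\begin{theorem}[Stable and unstable parameterizations]\label{t:exist}
For large $r$, equation \eqref{e:pde} has unique analytic solutions $\Gamma^\pm\sim\hat\Gamma$ on $\T_h\times D_r^\pm$. On $\T_h\times D_r^-$ there is a unique analytic normalized fundamental solution $U\sim\hat U$ along $\Gamma^-$.
\end{theorem}

This is proved in Section~\ref{s:exist}. By uniqueness, the functions obtained for different $h,\theta,r$ continue one another. In particular we may assume them analytic on the closures of their domains.

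\subsection{The difference $\Gamma^+-\Gamma^-$}

Put $\Delta=\Gamma^+-\Gamma^-$.

\begin{theorem}\label{t:diff}
There are vectors $\Theta^\pm\in\C^4$ such that, for large $r$,
\[
\Delta(\varphi,\tau)=e^{\pm i(\tau-\varphi)}U(\varphi,\tau)\Theta^\pm+O\bigl(\tau^{13}e^{\pm2i\tau}\bigr)
\]
for $\varphi\in\T_h$ and $\tau\in D_r^+\cap D_r^-$ with $\pm\im\tau>0$.
\end{theorem}

The proof is in Section~\ref{s:diff}. By \eqref{e:geom}, $|\tau|$ is comparable to $|\im\tau|$ on this set. The remainder is therefore $O(e^{\pm(2-\epsilon)i(\tau-\varphi)})$ for every $\epsilon>0$, which is the bound in \cite{Ga}.

\subsection{Analytic invariants}

Since $U$ and $U^{-1}=-JU^TJ$ are $O(\tau^3)$, Theorem~\ref{t:diff} gives $\Delta=O(\tau^3e^{-|\im\tau|})$ and
\begin{equation}\label{e:lim}
\Theta^\pm=\lim_{\im\tau\to\pm\infty}e^{\mp i(\tau-\varphi)}U^{-1}\Delta .
\end{equation}
By \eqref{e:U} the first component of this identity reads
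\begin{equation}\label{e:lim1}
\Theta_1^\pm=\lim_{\im\tau\to\pm\infty}e^{\mp i(\tau-\varphi)}\,\Omega(\Delta,\partial_\varphi\Gamma^-).
\end{equation}
Terms of size $O(\tau^N|\Delta|^2)$ do not contribute to such limits.

\begin{theorem}[Analytic invariants]\label{t:inv}
We have $\Theta_1^\pm+\Theta_2^\pm=0$. The numbers
\[
\mathcal K=\Theta_1^+\Theta_1^-,\qquad \mathcal J=\Omega(\Theta^+,\Theta^-)
\]
are the same for all choices of $(\hat\Gamma,\hat U)$, and are unchanged by analytic symplectic maps that fix the origin. If $H$ is real analytic, then $\Theta^+=-\sgn(\eta)\overline{\Theta^-}$ for the pair constructed in Section~\ref{s:formal}, and so
\[
\mathcal K=-\sgn(\eta)|\Theta_1^-|^2\in\mathbb R,\qquad
\mathcal J=-\sgn(\eta)\,\Omega(\overline{\Theta^-},\Theta^-)\in i\mathbb R .
\]
\end{theorem}

\begin{proof}
The functions $H(\Gamma^\pm)$ are constant along the characteristics of $\D$ and tend to zero, so they vanish. As $X_H(\Gamma^-)=U(e_3+e_4)$, we get
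\[
0=H(\Gamma^+)-H(\Gamma^-)=\Omega(e_3+e_4,U^{-1}\Delta)+O(|\Delta|^2).
\]
Now \eqref{e:lim} gives $\Theta_1^\pm+\Theta_2^\pm=0$.

Suppose that the formal pair is changed as in \eqref{e:freedom}. By the uniqueness in Theorem~\ref{t:exist}, the functions $\Gamma^\pm$ and $U$ change in the same way. By \eqref{e:lim}, $\Theta^\pm$ is replaced by $e^{\pm i(\tau_0-\varphi_0)}E_C^{-1}\Theta^\pm$. The matrix $E_C^{-1}$ is symplectic and preserves the first component, so $\mathcal K$ and $\mathcal J$ keep their values.

Let $\Psi$ be an analytic symplectic germ with $\Psi(0)=0$. The map $(\Gamma,U)\mapsto(\Psi(\Gamma),D\Psi(\Gamma)U)$ is a bijection from the solutions of \eqref{e:pde} and \eqref{e:U} for $H$ to those for $H\circ\Psi^{-1}$. This holds for formal and for analytic solutions, and asymptotic expansions are respected. Moreover,
\[
\bigl(D\Psi(\Gamma^-)U\bigr)^{-1}\bigl(\Psi(\Gamma^+)-\Psi(\Gamma^-)\bigr)=U^{-1}\Delta+O(\tau^3|\Delta|^2).
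\]
Corresponding choices thus have the same $\Theta^\pm$.

Finally let $H$ be real, and write $f^\dagger(\varphi,\tau)=\overline{f(\bar\varphi,\bar\tau)}$. Put $\sigma=0$ if $\eta<0$ and $\sigma=\pi$ if $\eta>0$. By Remark~\ref{r:real}, $\hat\Gamma$ and $\hat U$ satisfy $f^\dagger(\varphi,\tau)=f(\varphi+\sigma,\tau)$. By uniqueness so do $\Gamma^\pm$ and $U$, and hence $U^{-1}\Delta$. Conjugating \eqref{e:lim} gives $\overline{\Theta^-}=e^{-i\sigma}\Theta^+=-\sgn(\eta)\Theta^+$.
\end{proof}

\begin{corollary}\label{c:int}
If $X_H$ has an analytic first integral $f$ near the origin with $df\wedge dH\not\equiv0$, then $\mathcal K=\mathcal J=0$.
\end{corollary}

\begin{proof}
As in \cite{Ga}, we use Zung's theorem \cite{Zu}. It says that an analytically integrable Hamiltonian Poisson commutes, in suitable analytic symplectic coordinates, with the semisimple part of its quadratic part. We may thus assume that $H$ satisfies \eqref{e:H} and is invariant under $\Rot_\varphi$. By Lemma~\ref{l:rot}, $\Rot_{-s}\Gamma^\pm(\varphi+s,\tau)$ is a solution with expansion $\hat\Gamma$ for every real $s$, so it equals $\Gamma^\pm$. Hence $\Omega(\Delta,\partial_\varphi\Gamma^-)$ does not depend on $\varphi$, and \eqref{e:lim1} forces $\Theta_1^\pm=0$. Then $\Theta_2^\pm=0$ as well, and both invariants vanish.
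\end{proof}

\subsection{Parametrized families}\label{s:fam}

\begin{theorem}\label{t:par}
Let $H_\nu(x)$ be analytic in $(x,\nu)$, where $\nu$ ranges over an open subset of a complex Banach space. Suppose that each $H_\nu$ satisfies \eqref{e:H} and has $\eta\neq0$. Then a local analytic choice of $\kappa(\nu)$ makes $\Gamma^\pm$, $U$ and $\Theta^\pm$ analytic in $\nu$. In particular $\mathcal K$ and $\mathcal J$ are analytic in $\nu$.
\end{theorem}

\begin{proof}
The coefficients of the series built in Section~\ref{s:formal} are polynomials in $\kappa^{\pm1}$ and in the Taylor coefficients of $H_\nu$. Restrict $\nu$ to a small ball. In Sections~\ref{s:D}--\ref{s:diff}, let every function depend analytically on $\nu$ and let every norm include a supremum over $\nu$. The proofs are unchanged. They show that $\Gamma^\pm$ and $U$ are analytic in $\nu$ and that the limit \eqref{e:lim} is uniform in $\nu$.
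\end{proof}

\subsubsection{Example}
Following \cite{Ga}, take
\begin{equation}\label{e:ex}
H_\nu=-I_1+I_2+\eta I_3^2+\nu q_2^5 .
\end{equation}
For $\nu=0$, equation \eqref{e:pde} has the exact solution $\Gamma_0=\kappa(\tau^{-2}\n(\varphi),\tau^{-1}\n(\varphi))$. After a fixed translation we may assume that $\Gamma^\pm=\Gamma_0$ at $\nu=0$. The functions $m^\pm=\Omega(\partial_\nu\Gamma^\pm|_{\nu=0},\partial_\varphi\Gamma_0)$ are $O(\tau^{-2})$ and satisfy
\[
\D m^\pm=\Omega(X_{q_2^5}(\Gamma_0),\partial_\varphi\Gamma_0)=\kappa^5\tau^{-10}\partial_\varphi\sin^5\varphi .
\]
Therefore
\[
m^+-m^-=-\kappa^5\int_{-\infty}^{\infty}\frac{\partial_\varphi\sin^5(\varphi+s)}{(\tau+s)^{10}}\,ds .
\]
The coefficient of $e^{\pm i\varphi}$ in $\partial_\varphi\sin^5\varphi$ is $5/16$. Evaluating the integral by residues and differentiating \eqref{e:lim1} at $\nu=0$, we find
\[
\Theta_1^\pm(\nu)=\frac{5\pi\kappa^5}{8\cdot9!}\,\nu+O(\nu^2).
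\]
So $\mathcal K\ne0$ for small $\nu\ne0$.

\begin{corollary}
Consider the bounded analytic functions on a ball about the origin, with the supremum norm. Let $\mathcal A$ be a closed affine space of such functions, all satisfying \eqref{e:H}, that contains a family \eqref{e:ex}. Then $\eta\ne0$ and $\mathcal K\ne0$ on an open dense subset of $\mathcal A$. Any analytic family in $\mathcal A$, parametrized by a disc, has an arbitrarily small translate on which this holds for an open dense set of parameters.
\end{corollary}

\begin{proof}
The coefficient $\eta$ is a non-zero polynomial on $\mathcal A$, so $\{\eta\ne0\}$ is open, dense and connected. On this set $\mathcal K$ is analytic and not identically zero. This proves the first claim. For the second, translate the family so that one member has $\eta\neq0$ and $\mathcal K\ne0$, and argue in the same way on the disc.
\end{proof}

\section{Asymptotic series}\label{s:formal}

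Here we prove Theorem~\ref{t:formal}. All series in this section are formal.

\subsection{Existence}

Introduce coordinates $(a,R,\psi,\rho)$ by
\begin{equation}\label{e:polar}
q=R\,\n(\psi)+\frac a\rho\,\n'(\psi),\qquad p=\rho\,\n(\psi).
\end{equation}
Then $I_1=a$, $I_2=\frac12(R^2+a^2/\rho^2)$ and $I_3=\rho^2/2$. Since $q\cdot dp=a\,d\psi+R\,d\rho$, we have $\Omega=da\wedge d\psi+dR\wedge d\rho$. Put $b=-I_2-G$, so that the normal form equals $-a-b$. Solving for $R$ gives
\[
R^2=-2b-\frac{a^2}{\rho^2}-2G\Bigl(a,\frac{\rho^2}2\Bigr)=\frac{\rho^4}{\kappa^2}\,(1+\cdots).
\]
The dots stand for a power series without constant term in $\rho$, $a/\rho^3$ and $b/\rho^4$, because $3l+2k>4$ for each term of $G$ other than $\eta I_3^2$. Let $R(a,b,\rho)=\kappa^{-1}\rho^2(1+\cdots)$ be the corresponding square root.

This series is even in $\rho$ for fixed $a$ and $b$, so it has no term in $\rho^{-1}$. It can therefore be integrated in $\rho$ term by term. The primitive $S$ is odd in $\rho$ and has the form
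\[
S(a,b,\rho)=\rho^3S_0(\rho,a/\rho^3,b/\rho^4)
\]
with $S_0$ a power series. Define
\begin{equation}\label{e:box}
\varphi=\psi+\partial_aS,\qquad \tau=\partial_bS .
\end{equation}
From $R=\partial_\rho S$ we get $dR\wedge d\rho=da\wedge d(\partial_aS)+db\wedge d(\partial_bS)$, that is,
\begin{equation}\label{e:can}
\Omega=da\wedge d\varphi+db\wedge d\tau .
\end{equation}
In the coordinates $(a,b,\varphi,\tau)$ the vector field of the normal form is thus $(0,0,1,1)$.

Let us invert \eqref{e:box}. We have $\partial_aS=\partial_2S_0$ and $\partial_bS=\rho^{-1}\partial_3S_0$. Here $\partial_2S_0(0)=0$ because $S$ is odd, and $\partial_3S_0(0)=\kappa$ because $\partial_bR=-1/R$. Put $t=\tau^{-1}$, $A=a\tau^3$, $B=b\tau^4$ and $\rho=tu$. The equation $\tau=\partial_bS$ becomes
\[
u=\partial_3S_0(tu,A/u^3,B/u^4).
\]
By the formal implicit function theorem it has a unique solution $u\in\C[[t,A,B]]$ with $u(0)=\kappa$. Then $\psi-\varphi$ is a power series in $t,A,B$ without constant term, and \eqref{e:polar} defines
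\[
Z(a,b,\varphi,\tau)=(q,p)\in t^2\,\Tr^2[[t,A,B]]\times t\,\Tr^2[[t,A,B]].
\]
The series $Y=\Phi\circ Z$ lies in the same space, since $\Phi$ is tangent to the identity.

By \eqref{e:can} the Jacobian matrix $DY$ with respect to $(a,b,\varphi,\tau)$ is symplectic. As $H\circ Y=-a-b$, it follows that $\D Y=X_H(Y)$. Differentiating this identity, we see that
\[
\hat\Gamma=Y|_{a=b=0},\qquad \hat U=DY|_{a=b=0}
\]
satisfy \eqref{e:pde} and \eqref{e:U}. They have the orders stated in Theorem~\ref{t:formal}, because $u(0)=\kappa$, $\partial_a=\tau^3\partial_A$ and $\partial_b=\tau^4\partial_B$.

\begin{remark}\label{r:real}
If $H$ is real, conjugating the coefficients of $Y$ amounts to replacing $\kappa$ by $\bar\kappa$. For $\eta<0$ nothing changes. For $\eta>0$ the signs of $\kappa$ and $S$ are reversed. As $S$ is odd in $\rho$, the values $(R,\psi,\rho)$ determined by \eqref{e:box} become $(-R,\psi,-\rho)$. Hence $Z$ becomes $-Z=Z(a,b,\varphi+\pi,\tau)$, and $Y$ becomes $Y(a,b,\varphi+\pi,\tau)$.
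\end{remark}

\subsection{Uniqueness}

\begin{lemma}\label{l:const}
If $f\in\Tr((\tau^{-1}))$ and $\D f=0$, then $f\in\C$.
\end{lemma}

\begin{proof}
On the $k$th Fourier coefficient $\D$ acts as $ik+\partial_\tau$. For $k\ne0$ this operator multiplies the leading term by $ik$, so it is injective. For $k=0$ its kernel is $\C$.
\end{proof}

\begin{lemma}\label{l:rot}
If an analytic or formal Hamiltonian $H$ of the form \eqref{e:H} is invariant under $\Rot_\varphi$, then each of its formal separatrices is $\Rot_\varphi\xi(\tau)$, with $\xi'=X_{H+I_1}(\xi)$.
\end{lemma}

\begin{proof}
Write the separatrix as $\Rot_\varphi\xi(\varphi,\tau)$, so that $\D\xi=X_{H+I_1}(\xi)$. Then $w=\partial_\varphi\xi$ solves $\D w=DX_{H+I_1}(\xi)w$. If $w\neq0$, its leading coefficient $(w_q,w_p)\in\Tr^4$ satisfies $\partial_\varphi w_q=0$ and $\partial_\varphi w_p=-w_q$. It also has mean zero, so it vanishes, a contradiction.
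\end{proof}

Let $\tilde\Gamma$ be any formal separatrix. By Lemma~\ref{l:rot}, applied to the normal form, $\Phi^{-1}\circ\tilde\Gamma=\Rot_\varphi(q(\tau),p(\tau))$ with
\[
q'=-G_1\,jq+G_3\,p,\qquad p'=-q-G_1\,jp .
\]
Here $j$ is the rotation by $\pi/2$ and $G_i=\partial G/\partial I_i$. The first integrals $I_1$ and $I_2+G$ are constant on this solution and have no constant term, so they vanish. In particular $G_1=O(I_3)$ and $G_3=2\eta I_3+O(I_3^2)$.

We have $p\ne0$, since otherwise $q=0$ too. Write $p=v\tau^{-n}+\cdots$ with $v\ne0$ and $n\ge1$. The second equation gives $q=nv\tau^{-n-1}+\cdots$, and the first then gives
\[
-n(n+1)v\tau^{-n-2}+\cdots=\eta\,(v_1^2+v_2^2)\,v\tau^{-3n}+O(\tau^{-3n-1}).
\]
Hence $n=1$ and $v_1^2+v_2^2=\kappa^2$, that is, $v=\kappa\n(\varphi_0)$ for some $\varphi_0\in\C$.

The solution $\Phi^{-1}\circ\tilde\Gamma$ can therefore be written in the form \eqref{e:polar}, with
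\[
a=b=0,\qquad \rho=\kappa\tau^{-1}+\cdots,\qquad R=\kappa\tau^{-2}+\cdots,\qquad \psi=\varphi+\varphi_0+O(\tau^{-1}).
\]
The leading terms show that $R$ is the root $R(0,0,\rho)$ chosen above. Let $\tilde\varphi,\tilde\tau$ be the values of the coordinates \eqref{e:box} on this solution. The vector field is $(0,0,1,1)$ in those coordinates, so $\D\tilde\varphi=\D\tilde\tau=1$. By Lemma~\ref{l:const}, $\tilde\varphi-\varphi$ and $\tilde\tau-\tau$ are constants. Thus $\tilde\Gamma=\hat\Gamma(\tilde\varphi,\tilde\tau)$ is a translate of $\hat\Gamma$.

Finally, let $\tilde U$ be another formal normalized fundamental solution along $\hat\Gamma$. By Lemma~\ref{l:const}, $\hat U^{-1}\tilde U$ is constant. It is symplectic and fixes $e_3$ and $e_4$, so it equals $E_C$ with $C$ symmetric. Theorem~\ref{t:formal} is proved. \qed

\section{The operator $\D$}\label{s:D}

The two lemmas of this section do not involve the Hamiltonian. Their unknowns take values in a finite-dimensional space, and $C$ now denotes a positive constant that may change from line to line.

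\subsection{Flat solutions on $D_r^-$}

\begin{lemma}\label{l:flat}
Let $g(\varphi,\tau,c)$ be analytic near the set where $(\varphi,\tau)\in\T_h\times D_{r_0}^-$ and $|c|\le|\tau|^{-11}$. Suppose that $g(\varphi,\tau,0)$ is flat and that $\partial_cg=O(\tau^{-2})$ on this set. Then for all large $r$ the equation $\D c=g(\varphi,\tau,c)$ has exactly one analytic solution on $\T_h\times D_r^-$ with $|c|\le|\tau|^{-11}$. This solution is flat.
\end{lemma}

\begin{proof}
If $\tau\in D_r^-$ and $s\le0$, then $\tau+s\in D_r^-$. Also $|\tau+s|\ge\sin(\theta/2)(|\tau|+|s|)$, because $|\arg\tau|>\theta$. So the operator
\[
Tf(\varphi,\tau)=\int_{-\infty}^0f(\varphi+s,\tau+s)\,ds
\]
turns a bound $|f|\le|\tau|^{-n-1}$, $n\ge1$, into $|Tf|\le C_n|\tau|^{-n}$, with $C_n$ independent of $r$. Give analytic functions the norm $\sup|\tau^{11}c|$. On the closed unit ball, our equation is equivalent to $c=Tg(\cdot,c)$. By \eqref{e:geom}, the right side has Lipschitz constant $O(1/r)$ and sends $0$ to a function of norm $O(1/r)$. For large $r$ it is a contraction of the ball.

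If the fixed point is $O(\tau^{-n})$, then $g(\cdot,c)=O(\tau^{-n-2})$, and so $c=O(\tau^{-n-1})$. By induction it is flat.
\end{proof}

\subsection{Flat solutions on $D_r^+\cap D_r^-$}

Let $W$ be the lower component of $D_r^+\cap D_r^-$.

\begin{lemma}\label{l:decay}
Let $c$ be analytic and flat on $\T_{h+1}\times W$. Suppose that $\D c=Q[c,c]$, where $Q(\varphi,\tau)$ is a bilinear map, analytic in $(\varphi,\tau)$, with $Q=O(\tau^N)$ for some $N\ge0$. Then there is a constant vector $\Theta$ with
\[
c=e^{-i(\tau-\varphi)}\Theta+O(\tau^{N+1}e^{-2i\tau})\quad\text{on }\T_h\times W .
\]
\end{lemma}

\begin{proof}
For $f=\sum_kf_ke^{ik\varphi}$ put $\|f\|=\sum_k|f_k|e^{|k|h}$. This norm is submultiplicative. It dominates the supremum of $|f|$ on $\T_h$, and is at most a constant times the supremum on $\T_{h+1}$. Hence $\|c\|=O(\tau^{-n})$ for all $n$, and $g=\D c$ satisfies
\begin{equation}\label{e:g}
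\|g\|\le C|\tau|^N\|c\|^2 .
\end{equation}
The Fourier coefficients, as functions of $\tau$, obey
\begin{equation}\label{e:mode}
(e^{ik\tau}c_k)'=e^{ik\tau}g_k .
\end{equation}

By \eqref{e:geom}, $W$ is the union of the rays $\tau=-ir\tan\theta+(\lambda-i)y$, $y>0$, with $|\lambda|<\cot\theta$. We regard $c$ and $g$ as functions of $y$ on one ray; no constant will depend on $\lambda$. Only $y\ge1$ matters, and there $|\tau|$ is comparable to $y$. Along the ray, $|e^{ik\tau}|$ is proportional to $e^{ky}$. Integrate \eqref{e:mode} from infinity if $k\le0$, and from a point $y_0\in[1,y]$ if $k\ge1$. This gives
\begin{align}
|c_k(y)|&\le C\int_y^\infty|g_k(s)|\,ds, &&k\le0,\label{e:neg}\\
|c_k(y)|&\le e^{-k(y-y_0)}|c_k(y_0)|+C\int_{y_0}^ye^{-k(y-s)}|g_k(s)|\,ds, &&k\ge1,\label{e:pos}
\end{align}
with $C=1/\sin\theta$.

\medskip\noindent\textbf{Step 1. Exponential decay.}
Let $M(n)=\sup_{y\ge n}\|c(y)\|$ for integers $n\ge1$. Since $c$ is flat, \eqref{e:g} implies $\|g(s)\|\le Cs^{-3}\|c(s)\|$. Take $y_0=n$ and $y\ge n+1$, and sum \eqref{e:neg} and \eqref{e:pos} with the weights $e^{|k|h}$. We obtain
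\[
\|c(y)\|\le e^{-1}\|c(n)\|+C\int_n^\infty\|g(s)\|\,ds\le(e^{-1}+Cn^{-2})M(n).
\]
Thus $M(n+1)\le e^{-1}(1+Cn^{-2})M(n)$. The product $\prod_n(1+Cn^{-2})$ converges, so $\|c(y)\|\le Ce^{-y}$.

\medskip\noindent\textbf{Step 2. The leading term.}
Now \eqref{e:g} gives $\|g(y)\|\le Cy^Ne^{-2y}$. Sum \eqref{e:neg} over $k\le0$, and \eqref{e:pos} with $y_0=1$ over $k\ge2$. The result is
\[
\|c-c_1e^{i\varphi}\|\le Cy^{N+1}e^{-2y}.
\]
For the remaining coefficient, \eqref{e:mode} gives $(e^{i\tau}c_1)'=O(y^Ne^{-y})$. So $e^{i\tau}c_1=\Theta+O(y^Ne^{-y})$ along the ray, for some $\Theta$. All rays give the same $\Theta$, because their points with equal $y$ are joined in $W$ by segments of length $O(y)$.
\end{proof}

\section{Proof of Theorem \ref{t:exist}}\label{s:exist}

Apply Theorem~\ref{t:ritt} to $\hat\Gamma$ and $\tau^{-3}\hat U$, with $\beta=\theta/2$, in spaces of bounded analytic functions on $\T_{h+1}$. We get analytic functions $x\sim\hat\Gamma$ and $V\sim\hat U$ on $\T_h\times D_r^-$, whose expansions may be differentiated. Therefore
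\[
X_H(x)-\D x,\qquad DX_H(x)V-\D V,\qquad V^TJV-J
\]
are flat. For large $r$ the matrix $V$ is invertible, and both $V$ and $V^{-1}=(V^TJV)^{-1}V^TJ$ are $O(\tau^3)$.

The substitution $\Gamma^-=x+Vc$ turns \eqref{e:pde} into
\[
\D c=g(\varphi,\tau,c):=V^{-1}\bigl(X_H(x+Vc)-\D x-(\D V)c\bigr).
\]
Here $g(\varphi,\tau,0)$ is flat. Up to a flat term,
\[
\partial_cg=V^{-1}\bigl(DX_H(x+Vc)-DX_H(x)\bigr)V=O(\tau^9|c|),
\]
which is $O(\tau^{-2})$ when $|c|\le|\tau|^{-11}$. Lemma~\ref{l:flat} provides a flat solution $c$, and so $\Gamma^-\sim\hat\Gamma$. Any other solution with this expansion also corresponds to a flat $c$, which satisfies $|c|\le|\tau|^{-11}$ once $r$ is increased. It agrees with $\Gamma^-$ on the smaller domain, and hence everywhere. The same argument with $(\varphi,\tau,H)$ replaced by $(-\varphi,-\tau,-H)$ gives $\Gamma^+$.

Next put $U=V(\Id+c)$, where $c$ is now a matrix. The equation $\D U=DX_H(\Gamma^-)U$ becomes
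\[
\D c=V^{-1}\bigl(DX_H(\Gamma^-)V-\D V\bigr)(\Id+c).
\]
The coefficient of $\Id+c$ is flat. As before, Lemma~\ref{l:flat} yields a unique solution $U\sim\hat U$.

It remains to check the normalization in \eqref{e:U}. The matrix $U^TJU$ is constant along each half-line $(\varphi+s,\tau+s)$, $s\le0$, and it tends to $\hat U^TJ\hat U=J$ as $s\to-\infty$. So $U$ is symplectic. The vectors $U^{-1}\partial_\varphi\Gamma^-$ and $U^{-1}\partial_\tau\Gamma^-$ are also constant along these half-lines, and their limits are $e_3$ and $e_4$. \qed

\section{Proof of Theorem \ref{t:diff}}\label{s:diff}

Use Theorem~\ref{t:exist} with $h+1$ in place of $h$. The function $c=U^{-1}\Delta$ is flat on $\T_{h+1}\times(D_r^+\cap D_r^-)$, because $\Gamma^+$ and $\Gamma^-$ have the same expansion. By Taylor's formula,
\[
\D\Delta=DX_H(\Gamma^-)\Delta+P[\Delta,\Delta],\qquad
P=\int_0^1(1-s)\,D^2X_H(\Gamma^-+s\Delta)\,ds,
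\]
and $P$ is analytic and bounded for large $r$. Hence $\D c=U^{-1}P[Uc,Uc]$, and Lemma~\ref{l:decay} applies with $N=9$. On the lower component it gives
\[
c=e^{-i(\tau-\varphi)}\Theta^-+O(\tau^{10}e^{-2i\tau}).
\]
Applied to $c(-\varphi,-\tau)$, the lemma gives $c=e^{i(\tau-\varphi)}\Theta^++O(\tau^{10}e^{2i\tau})$ on the upper component. Multiplying by $U=O(\tau^3)$ finishes the proof. \qed

\end{document}
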